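\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remarks}{Remarks}[section]
\newtheorem*{assumA}{Assumption A}
\newtheorem*{assumB}{Assumption B}

\newcommand{\En}{\mathbb{E}_n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bcR}{\boldsymbol{\mathcal{R}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Mean-field opinion dynamics: a short proof]{Mean-field opinion dynamics on non-sparse networks: a short proof}
\author{Claude}
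\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 05C80, 60J20}
\keywords{opinion dynamics, stochastic block model, mean-field approximation, propagation of chaos, hitting probabilities}

\begin{abstract}
We give a short proof of the mean-field approximation of Andreou and Olvera-Cravioto for an opinion process on a directed stochastic block model with diverging average degree. The original proof treats degrees above and below $\log n$ separately, and in the second case it relies on a coupling with multi-type branching processes. We prove one moment bound that holds at all densities and all times. If the average degree is of order $\theta_n$, the $L^p$ distance between an opinion and its approximation is at most of order $\sqrt{p/\theta_n}$, plus the error in the community proportions. Taking $p=1$ and $p=2\log n$ gives the two halves of the theorem, now both with rates. The main observation is that the probability that a random walk reaches a vertex does not depend on the transitions out of that vertex.
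\end{abstract}

\maketitle

\section{Introduction}

People form their opinions by listening to their acquaintances and to the media, and the community they belong to affects what they hear from both. The linear models of DeGroot \cite{DG} and of Friedkin and Johnsen \cite{FJ} describe this through repeated averaging on a network. When each person has many acquaintances, one expects their combined influence to be close to a deterministic community average, so that the details of the network can be forgotten.

Andreou and Olvera-Cravioto \cite{AO} made this precise for a multi-topic model on a directed stochastic block model with $n$ vertices and average degree of order $\theta_n$. Their main result, \cite[Theorem~3.1]{AO}, compares the opinion process, uniformly in time, with an explicit process whose vertices evolve independently. It bounds the largest error over all vertices when $\theta_n$ exceeds a multiple of $\log n$, and it shows that the error at each given vertex vanishes whenever $\theta_n\to\infty$.

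The proof in \cite{AO} passes through an intermediate process and then splits according to the density. Above $\log n$ it uses tail bounds for ratios of random sums. Below $\log n$ some vertices may have atypical neighborhoods, and one must show that their errors do not spread. This is done by coupling neighborhoods with Galton-Watson trees and running an induction over the generations.

The purpose of this paper is to replace both arguments with a single elementary one. It has three steps:
\begin{enumerate}
\item {\em Error recursion:} the error at a vertex is a discounted sum of one-step errors, collected along a random walk on the network.
\item {\em First visits:} the probability that the walk reaches $j$ does not depend on whom $j$ listens to, and a walk of $t$ steps reaches at most $t+1$ vertices. So the dependence between the walk and the errors it collects costs a factor $t+1$, which the discount absorbs.
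\item {\em One-step error:} this is controlled by sums of bounded independent random variables, and its $L^p$ norm is of order $\sqrt{p/\theta_n}$.
\end{enumerate}
The argument needs no intermediate process and no trees, and it uses no result from \cite{AO} or elsewhere beyond the inequalities of Jensen and Minkowski. The scale $\log n$ appears only at the end, as the cost of a maximum over $n$ vertices.

Section~\ref{S.Model} recalls the model, and Section~\ref{S.Results} states the theorem together with the moment bound that implies it. Section~\ref{S.Lit} reviews earlier work and the origin of the ideas we use. The proofs are in Section~\ref{S.Proofs}.

\section{The Model}\label{S.Model}

The model and most of the notation are those of \cite{AO}. We describe the dynamics first and the random network second.

\subsection{The opinion process on a fixed graph}

Take a directed graph on $V_n=\{1,\dots,n\}$. We write $j\to i$ when $i$ listens to $j$, and $d_i^-=\sum_j 1(j\to i)$ for the in-degree of $i$. Vertex $i$ carries a community label $J_i\in\{1,\dots,K\}$, internal beliefs $\mathbf{Q}_i\in[-1,1]^\ell$ on $\ell$ topics, and weights $B_{ij}\in[0,H]$, $j\in V_n$. Let $C$ be the matrix with entries
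\begin{equation}\label{eq:C}
C_{ij}=\frac{B_{ij}1(j\to i)}{\sum_{l}B_{il}1(l\to i)}\,1(i\ne j),
\end{equation}
where $0/0=0$. It is {\em substochastic}: its entries are nonnegative and its row sums are at most one.

Fix $c\ge0$ and $d>0$ with $c+d\le1$, and put $\alpha=1-c-d$. The opinions at time $k$ form an $n\times\ell$ matrix $R^{(k)}$ with rows $\bR_i^{(k)}$. Starting from $R^{(0)}\in[-1,1]^{n\times\ell}$, they evolve by
\begin{equation}\label{eq:R}
R^{(k+1)}=\alpha R^{(k)}+c\,CR^{(k)}+W^{(k+1)},\qquad k\ge0.
\end{equation}
The $i$th row of $W^{(k)}$ is the external signal
\[
\mathbf{W}_i^{(k)}=d\,\mathbf{Z}_i^{(k)}+c\,\mathbf{Q}_i1(d_i^-=0),
\]
where $\mathbf{Z}_i^{(k)}\in[-1,1]^\ell$ is a media signal.

\subsection{The network}

The labels may be random. We write $\En$ and $\mathbb{P}_n$ for expectation and probability conditionally on all of them.

\begin{assumA}
There is a probability vector $(\pi_1,\dots,\pi_K)$ with positive entries such that $\pi_r^{(n)}:=n^{-1}\sum_i1(J_i=r)\xrightarrow{P}\pi_r$ for every $r$.
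\end{assumA}

Given the labels, the edges, weights and internal beliefs are all independent. The edge $j\to i$ is present with probability $(\kappa(J_j,J_i)\theta_n/n)\wedge1$, where $\kappa$ is a nonnegative $K\times K$ matrix and $\theta_n>0$. Loops may be allowed or forbidden. The law of $\mathbf{Q}_i$ is determined by $J_i$. The law of $B_{ij}$ is determined by $(J_i,J_j)$, and its mean is denoted by $\beta_{J_i,J_j}$. The signals $\{\mathbf{Z}_i^{(k)}:k\ge0\}$ are drawn i.i.d.\ from a law determined by $(J_i,\mathbf{Q}_i)$. We gather all the randomness attached to vertex $i$ in
\[
\omega_i=\Big(\{1(j\to i),B_{ij}\}_{j\in V_n},\ \mathbf{Q}_i,\ \{\mathbf{Z}_i^{(k)}\}_{k\ge0},\ \bR_i^{(0)}\Big).
\]

\begin{assumB}
Given the labels, $\omega_1,\dots,\omega_n$ are independent and the law of $\bR_i^{(0)}$ depends only on $J_i$.
\end{assumB}

For the edges, weights, beliefs and signals, this independence is part of the model in \cite{AO}. For the initial opinions it appears there as a hypothesis of Theorems~5.3 and~5.5, which are applied to $R^{(0)}$. Some such condition is necessary. If all initial opinions equal one common random sign, the approximation below already fails at time one.

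\section{Main Results}\label{S.Results}

Let $\kappa_*=\max_{r,s}\kappa(r,s)$, and exclude the trivial case $\kappa_*=0$. As in the proofs of \cite{AO}, we take the minimum in the edge probabilities to be inactive:
\begin{equation}\label{eq:theta}
\kappa_*\theta_n\le n.
\end{equation}
Define the substochastic $K\times K$ matrix $M$ by
\[
M_{rs}=\frac{\pi_s\beta_{r,s}\kappa(s,r)}{\sum_{u=1}^K\pi_u\beta_{r,u}\kappa(u,r)},
\]
again with $0/0=0$. Let $\bar W$ and $\bar R$ be the $K\times\ell$ matrices whose $r$th rows are $\En[\mathbf{W}_i^{(0)}]$ and $\En[\bR_i^{(0)}]$, for any $i$ with $J_i=r$. (Section~\ref{SS.Conv} discusses the condition \eqref{eq:theta} and the conditioning in these means.) Set $a_{s,t}=\binom ts\alpha^{t-s}c^s$. The mean-field process $\cR^{(k)}$ has rows
\begin{equation}\label{eq:MF}
\bcR_i^{(k)}=\sum_{t=0}^{k-1}\alpha^t\mathbf{W}_i^{(k-t)}+\sum_{t=1}^{k-1}\sum_{s=1}^ta_{s,t}(M^s\bar W)_{J_i\bullet}+\sum_{s=1}^ka_{s,k}(M^s\bar R)_{J_i\bullet}+\alpha^k\bR_i^{(0)}
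\end{equation}
for $k\ge0$. Here $X_{r\bullet}$ is the $r$th row of $X$ and empty sums are zero, so $\cR^{(0)}=R^{(0)}$.

We use the $l_1$-norm $\|\cdot\|_1$ for rows, the operator norm $\|X\|_\infty=\max_i\|X_{i\bullet}\|_1$ for matrices, and $\|U\|_{L^p}=(\En[|U|^p])^{1/p}$ for real random variables. The error in the community proportions is measured by
\[
\cE_n=\max_{1\le r,s\le K}\left|\frac{\pi_s^{(n)}\pi_r-\pi_s\pi_r^{(n)}}{\pi_r^{(n)}\pi_s}\right|.
\]
If some community is empty, then $\cE_n=\infty$ and the bounds below are void. Assumption~A gives $\cE_n\xrightarrow{P}0$. Our goal is the following form of \cite[Theorem~3.1]{AO}.

\begin{theorem}\label{T.Main}
There is a deterministic constant $\Gamma<\infty$ such that, for all $n\ge2$,
\begin{equation}\label{eq:Sup}
\sup_{k\ge0}\En\left[\big\|R^{(k)}-\cR^{(k)}\big\|_\infty\right]\le\Gamma\left(\sqrt{\frac{\log n}{\theta_n}}+\cE_n\right)
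\end{equation}
and
\begin{equation}\label{eq:Row}
\sup_{k\ge0}\max_{i\in V_n}\En\left[\big\|\bR_i^{(k)}-\bcR_i^{(k)}\big\|_1\right]\le\Gamma\left(\frac1{\sqrt{\theta_n}}+\cE_n\right).
\end{equation}
In particular, the left side of \eqref{eq:Row} tends to zero in probability whenever $\theta_n\to\infty$.
\end{theorem}

Both bounds come from one estimate. Its constant is expressed in terms of
\[
w_{rs}=\frac{\beta_{r,s}\kappa(s,r)}{H\kappa_*}\in[0,1],\qquad \mu_r=\sum_{s=1}^Kw_{rs}\pi_s\in[0,1],\qquad \mu=\min\{\mu_r:\mu_r>0\},
\]
with $\mu=1$ if every $\mu_r$ is zero.

\begin{theorem}\label{T.Moment}
For all $n\ge1$, $k\ge0$, $i\in V_n$ and real $p\ge1$,
\[
\left(\En\left[\big\|\bR_i^{(k)}-\bcR_i^{(k)}\big\|_1^p\right]\right)^{1/p}\le\frac{(2K+7)\,\ell c}{\mu d^3}\left(\sqrt{\frac{p}{\kappa_*\theta_n}}+\cE_n\right).
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item In \cite{AO}, the bound \eqref{eq:Sup} is stated for $\theta_n$ above an explicit multiple of $\log n$, and \eqref{eq:Row} is stated as convergence to zero without a rate. The results there on trajectories and on the stationary law are derived from this convergence, and we do not revisit them.
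\item The order $\theta_n^{-1/2}$ in \eqref{eq:Row} cannot be improved. Take $K=\ell=\kappa=1$, $c>0$, no loops, unit weights, zero beliefs and media signals, and independent fair signs as initial opinions. Then $\cE_n=0$, and the error at vertex $i$ and time one is $c$ times the average of $d_i^-$ independent signs. By the central limit theorem, this has order $\theta_n^{-1/2}$ as $\theta_n\to\infty$.
\end{enumerate}
\end{remarks}

\section{Related Literature}\label{S.Lit}

The closest work is \cite{AO}, to which the model, the approximation \eqref{eq:MF} and the theorem are due. It contains the only earlier proof that we know of. Its treatment of slowly growing degrees uses the graph-to-tree couplings of \cite{LO,O}. Local limits are also the basis of the analysis of the single-topic model on sparse graphs in \cite{FLO}. The way we clear the random denominator in Proposition~\ref{P.Step} is essentially the first step in the proof of \cite[Lemma~5.1]{AO}.

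Mean-field approximations are available for several related linear systems on random graphs. They include personalized PageRank \cite{AKL}, gossip dynamics with stubborn agents \cite{XJ}, and the expected equilibrium of a Friedkin-Johnsen type model on Erd\H{o}s-R\'enyi graphs above the connectivity threshold \cite{GSV}. For interacting diffusions on random graphs with diverging degrees, see \cite{BBW,OR}.

The tools we use are classical. Driving a particle system and its mean-field version with the same noise, and then bounding their difference, is the coupling method presented by Sznitman \cite{Sz}. Lemma~\ref{L.Bern} is a standard moment form of Bernstein's inequality (see \cite[Chapter~2]{BLM}), which we prove for completeness. The fact that the probability of reaching a vertex is unaffected by the transitions out of it is familiar in the study of PageRank. Avrachenkov and Litvak \cite{AL} use it to quantify how much a page can influence its own rank, and Hopcroft and Sheldon \cite{HS} use it to design reputation scores that resist manipulation. Our contribution is to use this fact as a decoupling inequality on a random graph (Lemma~\ref{L.Visit}), where it takes the place of the tree coupling.

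\section{Proofs}\label{S.Proofs}

We work conditionally on the labels, and we assume that no community is empty. Both \eqref{eq:R} and \eqref{eq:MF} act on each topic separately, so by Minkowski's inequality it suffices to prove Theorem~\ref{T.Moment} for $\ell=1$. Accordingly, $R^{(k)}$, $\cR^{(k)}$, $W^{(k)}$, $\bar W$ and $\bar R$ are column vectors until that theorem is proved. If $c=0$ the two processes coincide, so we assume $c>0$, which forces $d<1$.

We begin by writing \eqref{eq:MF} as a recursion. Let $N=\alpha I+cM$ and
\[
\by^{(k)}=\sum_{t=0}^{k-1}N^t\bar W+N^k\bar R,\qquad\text{so that}\qquad\by^{(k+1)}=\alpha\by^{(k)}+cM\by^{(k)}+\bar W.
\]
By the binomial theorem, $\sum_{s=1}^ta_{s,t}M^s=N^t-\alpha^tI$. Hence \eqref{eq:MF} says that
\[
\cR_i^{(k)}-y^{(k)}_{J_i}=\sum_{t=0}^{k-1}\alpha^t\big(W_i^{(k-t)}-\bar W_{J_i}\big)+\alpha^k\big(R_i^{(0)}-\bar R_{J_i}\big).
\]
Thus $\cR_i^{(k)}$ is a function of $\omega_i$ with mean $y_{J_i}^{(k)}$, and
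\begin{equation}\label{eq:MFrec}
\cR_i^{(k+1)}=\alpha\cR_i^{(k)}+c\,(M\by^{(k)})_{J_i}+W_i^{(k+1)}.
\end{equation}
Since $|W_i^{(k)}|\le1$ and $(\alpha+c)/d+1=1/d$, induction on $k$ shows that all entries of $\cR^{(k)}$, and hence of $\by^{(k)}$, lie in $[-1/d,1/d]$.

Now define the substochastic matrix $\Pi$ and the {\em one-step errors} $\boldsymbol\xi^{(k)}$ by
\[
\Pi=\frac{\alpha I+cC}{1-d},\qquad \xi_i^{(k)}=(C\cR^{(k)})_i-(M\by^{(k)})_{J_i}.
\]
Subtracting \eqref{eq:MFrec} from \eqref{eq:R} gives
\[
R^{(k+1)}-\cR^{(k+1)}=(1-d)\,\Pi\big(R^{(k)}-\cR^{(k)}\big)+c\,\boldsymbol\xi^{(k)}.
\]
The initial error is zero, so
\begin{equation}\label{eq:Error}
R^{(k)}-\cR^{(k)}=c\sum_{t=0}^{k-1}(1-d)^t\,\Pi^t\boldsymbol\xi^{(k-1-t)}.
\end{equation}
The difficulty in using \eqref{eq:Error} is that $\Pi^t$ and the one-step errors are built from the same graph. Section~\ref{SS.Visit} deals with this dependence, and Section~\ref{SS.Step} bounds the one-step errors. Throughout, $\cF_{-j}=\sigma(\omega_l:l\ne j)$.

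\subsection{First visits}\label{SS.Visit}

The next lemma uses only that $\Pi$ is substochastic and that, for every $l$, its $l$th row is a function of $\omega_l$.

\begin{lemma}\label{L.Visit}
Let $p\ge1$, let $\varepsilon\ge0$ be a constant, and let $\mathbf{f}=(f_1,\dots,f_n)^\top$ be a nonnegative random vector with $\En[f_j^p\mid\cF_{-j}]\le\varepsilon^p$ for every $j$. Then, for all $i\in V_n$ and $t\ge0$,
\[
\big\|(\Pi^t\mathbf{f})_i\big\|_{L^p}\le(t+1)^{1/p}\,\varepsilon.
\]
\end{lemma}

\begin{proof}
Given $\Pi$, run the Markov chain with transition matrix $\Pi$ from $i$, killing it with the probability missing from each row. Let $h_j$ be the probability that it visits $j$ at one of the times $0,\dots,t$. Then
\[
(\Pi^t)_{ij}\le h_j\qquad\text{and}\qquad\sum_{j}h_j\le t+1,
\]
the latter because the sum is the expected number of distinct vertices visited. Decomposing at the first visit to $j$ shows that $h_j$ is the sum of the products $\Pi_{i_0i_1}\cdots\Pi_{i_{s-1}i_s}$ over all paths with $0\le s\le t$, $i_0=i$, $i_s=j$ and $i_0,\dots,i_{s-1}\ne j$. No entry of row $j$ occurs in these products, so $h_j$ is $\cF_{-j}$-measurable. Applying Jensen's inequality to the $i$th row of $\Pi^t$, whose sum is at most one, we get
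\[
\En\big[(\Pi^t\mathbf{f})_i^p\big]\le\sum_j\En\big[h_jf_j^p\big]=\sum_j\En\big[h_j\,\En[f_j^p\mid\cF_{-j}]\big]\le(t+1)\,\varepsilon^p.\qedhere
\]
\end{proof}

\subsection{The one-step error}\label{SS.Step}

We need one concentration bound.

\begin{lemma}\label{L.Bern}
Let $U_1,\dots,U_m$ be independent random variables in $[-1,1]$ with $\sum_jE[U_j^2]\le v$, and let $S=\sum_j(U_j-E[U_j])$. Then $(E[|S|^p])^{1/p}\le2\sqrt{pv}$ for $1\le p\le v$.
\end{lemma}

\begin{proof}
Put $u=\sqrt{p/v}\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $E[e^{\pm uU_j}]\le\exp(\pm uE[U_j]+u^2E[U_j^2])$, and so $E[e^{\pm uS}]\le e^{u^2v}=e^p$. The inequality $|z|^p\le(p/e)^p(e^z+e^{-z})$, applied to $z=uS$, now gives $E[|S|^p]\le2(p/u)^p=2(pv)^{p/2}$.
\end{proof}

From here on we write
\[
\theta=\kappa_*\theta_n\le n,\qquad Y_{ij}=H^{-1}B_{ij}1(j\to i)\in[0,1].
\]
Then $\En[Y_{ij}]=\theta w_{J_iJ_j}/n$ for $j\ne i$, and $\mu_rM_{rs}=w_{rs}\pi_s$. The next result bounds the one-step error by a term suited to Lemma~\ref{L.Visit} plus a term that is the same for all vertices.

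\begin{prop}\label{P.Step}
For each $j\in V_n$, let $X_j\in[-1,1]$ be a function of $\omega_j$ with mean $x_{J_j}$, where $\bx\in[-1,1]^K$. There are nonnegative random variables $f_1,\dots,f_n,g$ such that, for all $i\in V_n$,
\begin{equation}\label{eq:Split}
\mu\,\big|(C\bX)_i-(M\bx)_{J_i}\big|\le f_i+g
\end{equation}
and, for $1\le p\le\theta$,
\[
\En[f_i^p\mid\cF_{-i}]^{1/p}\le4\sqrt{p/\theta},\qquad\|g\|_{L^p}\le(2K+3)\sqrt{p/\theta}+2\cE_n.
\]
\end{prop}

\begin{proof}
Define $T_i(\bX)=\theta^{-1}\sum_{j\ne i}Y_{ij}X_j$ and
\[
\varphi_i(\bX)=\frac1\theta\bigg|\sum_{j\ne i}(Y_{ij}-\En[Y_{ij}])X_j\bigg|,\qquad
\psi(\bX)=\sum_{s=1}^K\bigg|\frac1n\sum_{j:J_j=s}X_j-\pi_sx_s\bigg|.
\]
These definitions also apply to the all-ones vector $\bX=\one$, for which $\bx=\one$. We take
\[
f_i=\varphi_i(\bX)+\varphi_i(\one),\qquad g=\psi(\bX)+\psi(\one)+3/\theta.
\]

Fix $i$ and let $r=J_i$. If $\mu_r=0$, then row $r$ of $M$ vanishes, and so does row $i$ of $C$ almost surely, so \eqref{eq:Split} holds. Suppose $\mu_r>0$. Replacing each $Y_{ij}$ by its mean changes $T_i(\bX)$ by $\varphi_i(\bX)$ in absolute value, and turns it into $n^{-1}\sum_{j\ne i}w_{rJ_j}X_j$. Restoring the term $j=i$ costs at most $1/n\le1/\theta$. Since $\mu_r(M\bx)_r=\sum_sw_{rs}\pi_sx_s$ and $0\le w_{rs}\le1$, we obtain
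\begin{equation}\label{eq:T}
\big|T_i(\bX)-\mu_r(M\bx)_r\big|\le\varphi_i(\bX)+\psi(\bX)+1/\theta.
\end{equation}
By \eqref{eq:C} we have $T_i(\bX)=(C\bX)_i\,(T_i(\one)+Y_{ii}/\theta)$, also when the denominator in \eqref{eq:C} is zero. Therefore
\[
\mu_r\big((C\bX)_i-(M\bx)_r\big)=\big(T_i(\bX)-\mu_r(M\bx)_r\big)-(C\bX)_i\big(T_i(\one)-\mu_r+Y_{ii}/\theta\big).
\]
As $|(C\bX)_i|\le1$ and $(M\one)_r=1$, applying \eqref{eq:T} to $\bX$ and to $\one$ proves \eqref{eq:Split}.

Given $\cF_{-i}$, the $X_j$ with $j\ne i$ are constants, while the $Y_{ij}$ remain independent with unchanged laws and satisfy $\sum_{j\ne i}\En[Y_{ij}^2]\le\theta$. Lemma~\ref{L.Bern}, with $U_j=Y_{ij}X_j$ and $v=\theta$, bounds the conditional $L^p$ norm of $\varphi_i(\bX)$ by $2\sqrt{p/\theta}$. The same holds for $\varphi_i(\one)$, which gives the bound on $f_i$.

Finally, $|\pi_s^{(n)}-\pi_s|=\big|\sum_u(\pi_s^{(n)}\pi_u-\pi_s\pi_u^{(n)})\big|\le\pi_s\cE_n$. Hence $\psi(\one)\le\cE_n$ and
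\[
\psi(\bX)\le\cE_n+\sum_{s=1}^K\frac1n\bigg|\sum_{j:J_j=s}(X_j-x_s)\bigg|.
\]
By Lemma~\ref{L.Bern} with $v=n$, each of the $K$ summands has $L^p$ norm at most $2\sqrt{p/n}\le2\sqrt{p/\theta}$. Since $1/\theta\le\sqrt{p/\theta}$, the bound on $g$ follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{T.Main} and \ref{T.Moment}}

\begin{proof}[Proof of Theorem~\ref{T.Moment}]
We claim that, for all $i\in V_n$, $t,k\ge0$ and $p\ge1$,
\begin{equation}\label{eq:Claim}
\mu d\,\big\|(\Pi^t\boldsymbol\xi^{(k)})_i\big\|_{L^p}\le(t+1)(2K+7)\big(\sqrt{p/\theta}+\cE_n\big).
\end{equation}
For $p>\theta$ this is immediate, since $|\xi_j^{(k)}|\le2/d$ and $\mu\le1$. For $p\le\theta$, apply Proposition~\ref{P.Step} with $\bX=d\cR^{(k)}$ and $\bx=d\by^{(k)}$. Because $\Pi^t$ is substochastic,
\[
\mu d\,\big|(\Pi^t\boldsymbol\xi^{(k)})_i\big|\le(\Pi^t\mathbf{f})_i+g.
\]
By Lemma~\ref{L.Visit}, the first term on the right has $L^p$ norm at most $4(t+1)\sqrt{p/\theta}$. Adding the bound on $g$ gives \eqref{eq:Claim}. To finish, insert \eqref{eq:Claim} into \eqref{eq:Error}, and use Minkowski's inequality and $\sum_{t\ge0}(t+1)(1-d)^t=d^{-2}$.
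\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
Let $\ell$ be arbitrary again. The bound \eqref{eq:Row} is Theorem~\ref{T.Moment} with $p=1$. For \eqref{eq:Sup}, put $e_i=\|\bR_i^{(k)}-\bcR_i^{(k)}\|_1$ and $p=2\log n\ge1$. Then
\[
\En\Big[\max_ie_i\Big]\le\Big(\sum_i\En[e_i^p]\Big)^{1/p}\le n^{1/p}\max_i\|e_i\|_{L^p}=\sqrt{e}\,\max_i\|e_i\|_{L^p},
\]
and Theorem~\ref{T.Moment} applies once more. The last assertion follows from $\cE_n\xrightarrow{P}0$.
\end{proof}

\subsection{Two conventions}\label{SS.Conv}

The proof is now complete. At two points Section~\ref{S.Results} follows the proofs in \cite{AO} rather than the wording of its definitions, and we record here what the other readings give.

Let $\cR'$ be defined by \eqref{eq:MF} with another substochastic matrix $M'$ and other matrices $\bar W',\bar R'$ with entries in $[-1,1]$. Since $\|M^s-(M')^s\|_\infty\le s\|M-M'\|_\infty$ and $\sum_{t\ge1}\sum_{s=1}^ts\,a_{s,t}=c/d^2$, we have
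\begin{equation}\label{eq:Lip}
\sup_{k\ge0}\big\|\cR^{(k)}-\cR'^{(k)}\big\|_\infty\le\frac{c}{d^2}\Big(\ell\|M-M'\|_\infty+\|\bar W-\bar W'\|_\infty+\|\bar R-\bar R'\|_\infty\Big).
\end{equation}

{\em The edge probabilities.} In order to discard the minimum, \cite{AO} assumes that $\limsup_n\kappa_*\theta_n/n\le1$; the proof of its Theorem~5.3 uses \eqref{eq:theta}. Under the weaker condition, the graph is the block model with kernel $\kappa\wedge(n/\theta_n)$. This kernel satisfies \eqref{eq:theta}, has the same zeros as $\kappa$, and converges to $\kappa$. So Theorem~\ref{T.Moment} applies to it with a bounded constant and with a matrix $M_n\to M$. By \eqref{eq:Lip}, our bounds gain a term of order $\|M_n-M\|_\infty$. This term is zero when the minimum is inactive, and in any case the left side of \eqref{eq:Row} still tends to zero in probability.

{\em The means.} In \cite{AO}, the rows of $\bar W$ and $\bar R$ are introduced as expectations given only $J_i=r$. They are then identified with the expectations given all the labels, in the proof of Theorem~5.2 there. The two versions of $\bar R$ agree. Those of $\bar W$ differ in norm by at most $c\ell\max_r|\rho_r-\rho_r'|$, where $\rho_r=\mathbb{P}_n(d_i^-=0)$ for $J_i=r$, and $\rho_r'=P(d_i^-=0\mid J_i=r)$ for a uniformly chosen $i$.

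If $\kappa(\cdot,r)\equiv0$, then $\rho_r=\rho_r'=1$. Otherwise, for any $s$ with $\kappa(s,r)>0$,
\[
\rho_r\le\exp\big(1-\kappa(s,r)\theta_n\pi_s^{(n)}\big),\qquad\rho_r'=E[\pi_r^{(n)}\rho_r]\big/E[\pi_r^{(n)}].
\]
When $\theta_n\to\infty$, both tend to zero (the first in probability). By \eqref{eq:Lip}, the last assertion of Theorem~\ref{T.Main} therefore holds under either reading. The bounds \eqref{eq:Sup} and \eqref{eq:Row} also hold under either reading if the community sizes are deterministic, since then $\rho_r=\rho_r'$. The same is true for i.i.d.\ labels with law $(\pi_r)$: then $\rho_r'$ is exponentially small in $\theta_n$, and so is $\rho_r$ unless $\cE_n>1/2$.

For general labels, \eqref{eq:Sup} does require the conditional means. To see this, take $c>0$, $\ell=1$, $n$ even, $\theta_n=n$, and two communities with $\kappa(r,s)=1(r\ne s)$. Let all weights and beliefs be one, and all media signals and initial opinions be zero. With probability $1/\log n$ give all vertices the same uniformly chosen label, and otherwise split them into equal halves. In the latter case $\cE_n=0$ and $R^{(2)}=0$. With the unconditional means, however, every entry of the approximation at time two equals $c^2/\log n$, which is much larger than $\sqrt{(\log n)/n}$.

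\end{document}
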